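\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\lifespan}{LifeSpan}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf A moment proof of the lifespan estimates\\
for semilinear wave equations\\[3pt]
with scale-invariant damping}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We give a short proof of the theorem of Ikeda and Sobajima on the blowup
of solutions to
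\[
\pa_t^2u-\Delta u+\frac{\mu}{1+t}\pa_tu=|u|^p
\quad\text{in }\R^N\times(0,T)
\]
with nonnegative, compactly supported data of size $\ep$. The lifespan is
bounded by $\exp[C\ep^{-p(p-1)}]$ when $p$ is the shifted Strauss exponent
$p_0(N+\mu)$, and by a power of $\ep$ when $p$ is smaller. The only test
functions are the monomials $|x|^{2k}$. The corresponding moments of $u$
are estimated by induction on $k$, and this leads to one inequality that
covers the critical and subcritical cases for all $N\ge1$ and $\mu\ge0$.
No special function and no solution of the conjugate equation is needed.}
\end{quote}

\section{Introduction}

We study the lifespan of solutions to the problem
\begin{equation}\label{ndw}
\begin{cases}
\pa_t^2u-\Delta u+\dfrac{\mu}{1+t}\pa_tu=|u|^p,&(x,t)\in\R^N\times(0,T),\\[4pt]
u(x,0)=\ep f(x),\quad \pa_tu(x,0)=\ep g(x),&x\in\R^N.
\end{cases}
\end{equation}
Here $N\in\N$, $\mu\ge0$, $1<p<\infty$ and $\ep>0$. The data are smooth,
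and for some $r_0>0$ they satisfy
\begin{equation}\label{data}
f\ge0,\qquad g\ge0,\qquad f+g\not\equiv0,\qquad
\supp(f,g)\subset\{|x|\le r_0\}.
\end{equation}
Our aim is an elementary proof of the upper bounds for the lifespan found
by Ikeda--Sobajima \cite{IS}. We work in their class of solutions.

\begin{definition}
A solution on $[0,T]$ is a function
\[
u\in C([0,T];H^1(\R^N))\cap C^1([0,T];L^2(\R^N))\cap C^2([0,T];H^{-1}(\R^N))
\]
that satisfies \eqref{ndw}. The supremum of the $T$ for which a solution
exists is denoted by $\lifespan(u_\ep)$.
\end{definition}

\begin{definition}
Put $\gamma(n;p)=2+(n+1)p-(n-1)p^2$. For $n>1$ the Strauss exponent
$p_0(n)$ is the positive zero of $\gamma(n;\cdot)$, and $p_0(1)=\infty$.
We also write $p_F(N)=1+\frac2N$ and $\mu_*=\frac{N^2+N+2}{N+2}$.
\end{definition}

As in the earlier proofs, we use the finite propagation property
\begin{equation}\label{fps}
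\supp u(\cdot,t)\subset\{|x|\le r_0+t\}.
\end{equation}
It holds for every solution in the range of $p$ considered here; see
Remark \ref{rem:fps}.

For $\mu=0$, the study of blowup goes back to John \cite{John} and Kato
\cite{Kato}, and the subcritical case in high dimensions is due to Sideris
\cite{Sideris}. The critical case $p=p_0(N)$, $N\ge4$, was settled by
Yordanov--Zhang \cite{YZ} and Zhou \cite{Zhou}, and the sharp upper bound
for its lifespan by Takamura--Wakasa \cite{TW}. Shorter proofs were given
by Zhou--Han \cite{ZH} and Ikeda--Sobajima--Wakasa \cite{ISW}, who use
hypergeometric test functions. Wakasa--Yordanov \cite{WY} instead superpose
exponential eigenfunctions of the Laplacian and apply the slicing iteration
of \cite{AKT}.

For $\mu>0$, the shifted exponent appeared for $\mu=2$ in
D'Abbicco--Lucente--Reissig \cite{DLR}, and Lai--Takamura--Wakasa
\cite{LTW} proved blowup for $p_F(N)\le p<p_0(N+2\mu)$. The main theorem of
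\cite{IS} reads as follows. Let $r_0<1$, $0\le\mu<\mu_*$ (with $\mu>0$ if
$N=1$) and $p_F(N)<p\le p_0(N+\mu)$. Then for small $\ep$ and any
$\delta>0$,
\begin{equation}\label{IS}
\lifespan(u_\ep)\le
\begin{cases}
\exp[C\ep^{-p(p-1)}]&\text{if }p=p_0(N+\mu),\\
C_\delta\,\ep^{-\theta-\delta}&\text{if }p<p_0(N+\mu),
\end{cases}
\end{equation}
where
\[
\theta=
\begin{cases}
2(p-1)/\mu&\text{if }N=1\text{ and }p<2/\mu,\\
1&\text{if }N\ge2\text{ and }p<p_0(N+2+\mu),\\
2p(p-1)/\gamma(N+\mu;p)&\text{otherwise}.
\end{cases}
\]
The proof tests the equation against hypergeometric solutions of the
conjugate equation. For $N\ge2$, Tu--Lin removed $\delta$ in the
subcritical case \cite{TL1} and reproved the critical case \cite{TL2}, both
times with modified Bessel functions. Recent work on related critical
problems combines Bessel functions with the cut-off method of \cite{ISW}
(Fan--Lai--Takamura \cite{FLT}), or solutions in separated variables with
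an iteration (Nascimento--Palmieri \cite{NP}).

We prove the following form of the result.

\begin{theorem}\label{main}
Let $N\ge1$, $\mu\ge0$, $1<p<\infty$ and $p\le p_0(N+\mu)$, and assume
\eqref{data}. There is a constant $C$ such that for all $\ep\in(0,1]$,
\[
\lifespan(u_\ep)\le
\begin{cases}
\exp[C\ep^{-p(p-1)}]&\text{if }p=p_0(N+\mu),\\[3pt]
C\ep^{-\frac{2p(p-1)}{\gamma(N+\mu;p)}}&\text{if }p<p_0(N+\mu).
\end{cases}
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} contains every case of \eqref{IS}, with $\delta=0$,
because $2p(p-1)/\gamma(N+\mu;p)\le\theta$. Indeed,
\begin{align*}
\gamma(1+\mu;p)-\mu p&=2+p(2-\mu p)>0&&\text{if }p<2/\mu,\\
\gamma(N+\mu;p)-2p(p-1)&=\gamma(N+2+\mu;p)>0&&\text{if }p<p_0(N+2+\mu).
\end{align*}
The conditions $r_0<1$, $\mu<\mu_*$ and $p>p_F(N)$ play no role in the
proof.
\end{remark}

\begin{remark}
The contribution of this paper is the method. The moments
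$M_k=\int u|x|^{2k}dx$ solve a triangular system of ordinary differential
equations with nonnegative sources. Hence $M_k(t)$ is bounded below by
$M_0(s)$, $s<t$, times an explicit product, and the growth of this product
in $k$ produces the shift from $N$ to $N+\mu$. This induction replaces the
construction and asymptotic analysis of test functions in
\cite{IS,TL2,FLT}. It also makes a separate estimate of the contribution of
the data near the light cone unnecessary. We have not found this use of the
higher moments in the literature.

The other ingredients have known origins. The functional $M_0$ is that of
\cite{Kato,Sideris}, and the integrating factor in Lemma \ref{lem:ode} is
standard (see \cite{LTW}). The idea of collecting all distances from the
light cone through an $L^p$-bounded averaging operator is due to
Yordanov--Zhang \cite{YZ}, who use the Radon transform and the maximal
function. Up to constants, the $M_k$ are the Taylor coefficients in
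$\lambda$ of the functionals
$\int u\int_{S^{N-1}}e^{\lambda x\cdot\omega}d\omega\,dx$ of \cite{YZ,WY}.
Lemma \ref{lem:hardy} is Hardy's classical inequality for the Laplace
transform \cite{Hardy}. The last step is the familiar summation of doubling
times; its shrinking time steps play the role of the slicing in \cite{AKT}.
\end{remark}

\begin{remark}\label{rem:fps}
If $N\le2$ or $p\le\frac{N}{N-2}$, then \eqref{fps} is the usual
consequence of the energy inequality on cones. Since $p_0(N+\mu)$ can
exceed $\frac N{N-2}$, we recall the standard argument for $N\ge3$ and
$p\le p_0(N)<\frac{N+3}{N-1}$. The function $v=(1+t)^{\mu/2}u$ solves
$\Box v=Wv$ with $|W|\le C(1+|u|^{p-1})$. Let $r=\frac{2(N+1)}{N-1}$. Since
$H^1\subset L^r$, we have $v\in L^r$ and $W\in L^{(N+1)/2}$ on bounded
subsets of $\R^N\times[0,T]$. Strichartz's inequality \cite{Str} states
that $\|w\|_{L^r}\le C\|\Box w\|_{L^{r'}}$ on $\R^N\times(0,\infty)$ when
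$w$ has zero Cauchy data. Let $K$ be a backward light cone on whose base
the data vanish, and let $K_\tau=K\cap\{t\le\tau\}$. In $K_\tau$, $v$
agrees with the solution of $\Box w=1_{K_\tau}Wv$ with zero data, so
\[
\|v\|_{L^r(K_\tau)}\le C\|W\|_{L^{(N+1)/2}(K_\tau)}\|v\|_{L^r(K_\tau)}.
\]
Thus $v=0$ in $K_\tau$ for small $\tau$, and finitely many such steps
exhaust $K$.
\end{remark}

Section 2 contains the estimate for the moments. In Section 3 we derive
from it one bound for the existence time, and then read off the subcritical
and critical cases of Theorem \ref{main}.

\section{Moments of solutions to the damped wave equation}

Fix a solution $u$ on $[0,T]$ under the assumptions of Theorem \ref{main}.
From now on we translate time by $r_0$. The data are then given at $t=r_0$,
the solution is defined for $r_0\le t\le T_*:=T+r_0$, and
\[
\pa_t^2u-\Delta u+b(t)\pa_tu=|u|^p,\qquad b(t)=\frac{\mu}{1+t-r_0},\qquad
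\supp u(\cdot,t)\subset\{|x|\le t\}.
\]
Positive constants $c,C$ depend only on $N,\mu,p,r_0,f,g$.

We begin by integrating the ordinary differential operator in the equation.

\begin{lemma}\label{lem:ode}
Let $r_0\le s<t$, $A\ge0$ and $j\ge0$. Suppose that $y\in C^2([s,t])$
satisfies $y(s)\ge0$, $y'(s)\ge0$ and
\[
y''(\tau)+b(\tau)y'(\tau)\ge A(\tau-s)^j,\qquad s\le\tau\le t.
\]
Then $y'\ge0$ on $[s,t]$, and
\[
y(t)\ge\frac{A\,(t-s)^{j+2}}{(j+2)(j+1+\mu)}.
\]
\end{lemma}

\begin{proof}
With $m(\tau)=(1+\tau-r_0)^\mu$ we have $(my')'=m(y''+by')$. For
$s<\sigma\le\tau$ we also have
$m(\sigma)/m(\tau)\ge\big(\frac{\sigma-s}{\tau-s}\big)^\mu$, since
$1+s-r_0>0$. Hence
\[
y'(\tau)\ge A\int_s^\tau\Big(\frac{\sigma-s}{\tau-s}\Big)^\mu(\sigma-s)^j\,d\sigma
=\frac{A\,(\tau-s)^{j+1}}{j+1+\mu}.
\]
Now integrate over $[s,t]$.
\end{proof}

\begin{definition}
For $k=0,1,2,\dots$, set
\[
M_k(t)=\int_{\R^N}u(x,t)|x|^{2k}\,dx,\qquad
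a_k=\prod_{j=1}^k\frac{2j+N-2}{2j-1+\mu}\quad(a_0=1).
\]
\end{definition}

The $j$-th factor of $a_k$ is positive, and its logarithm is
$\frac{N-1-\mu}{2j}+O(j^{-2})$. Therefore
\begin{equation}\label{ak}
a_k\ge c\,(k+1)^{\frac{N-1-\mu}{2}},\qquad k\ge0.
\end{equation}
Since $u$ has compact support, we may test the equation against $|x|^{2k}$.
This shows that $M_k\in C^2([r_0,T_*])$ and
\begin{equation}\label{Mk}
M_k''+bM_k'=2k(2k+N-2)M_{k-1}+\int_{\R^N}|u|^p|x|^{2k}\,dx,
\end{equation}
where the first term on the right is absent for $k=0$.

\begin{lemma}\label{lem:moment}
For every $k\ge0$ we have $M_k\ge0$, $M_k'\ge0$ and
\begin{equation}\label{moment}
M_k(t)\ge a_k\,(t-s)^{2k}M_0(s),\qquad r_0\le s<t\le T_*.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{data}, $M_k(r_0)\ge0$ and $M_k'(r_0)\ge0$. Lemma \ref{lem:ode}
with $A=0$, applied to \eqref{Mk} for $k=0,1,2,\dots$ in turn, gives
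$M_k\ge0$ and $M_k'\ge0$ on $[r_0,T_*]$. In particular \eqref{moment} holds
for $k=0$. If it holds for $k-1$, then
\[
M_k''(\tau)+b(\tau)M_k'(\tau)\ge 2k(2k+N-2)\,a_{k-1}M_0(s)\,(\tau-s)^{2k-2},
\qquad\tau\ge s.
\]
Lemma \ref{lem:ode} with $j=2k-2$ divides the coefficient by
$2k(2k-1+\mu)$, which gives \eqref{moment} for $k$.
\end{proof}

\section{Proof of blowup and estimates for the lifespan}

\subsection{A bound for the existence time}

The following inequality will turn \eqref{moment} into a lower bound for
$\|u(t)\|_{L^p}$.

\begin{lemma}\label{lem:hardy}
If $v\in L^p(\R^N)$ vanishes for $|x|>t$, then
\[
\int_0^\infty\Big(\frac1s\int_{\R^N}|v(x)|\,e^{-(t-|x|)/s}\,dx\Big)^p ds
\le C\,t^{(N-1)(p-1)}\|v\|_{L^p}^p .
\]
\end{lemma}

\begin{proof}
Let $\varphi(w)=\int_{|x|=t-w}|v|\,dS$ for $0<w<t$ (a sum of two values if
$N=1$), and let $\varphi(w)=0$ for $w\ge t$. H\"older's inequality on each
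sphere gives
$\|\varphi\|_{L^p(0,\infty)}^p\le Ct^{(N-1)(p-1)}\|v\|_{L^p}^p$. The
expression in parentheses equals $\int_0^\infty\varphi(sz)e^{-z}dz$. By
Minkowski's inequality, its norm in $L^p(ds)$ is at most
$\|\varphi\|_{L^p}\int_0^\infty z^{-1/p}e^{-z}dz$, and this integral is
finite because $p>1$.
\end{proof}

\begin{definition}
Put $\gamma=\gamma(N+\mu;p)\ge0$, $\kappa=N-1-\frac{(N-1+\mu)p}{2}$ and
\[
Y(t)=\int_{r_0}^t s^{-\frac{(N+1-\mu)p}{2}}M_0(s)^p\,ds,\qquad r_0\le t\le T_*.
\]
\end{definition}

The function $Y$ is bounded and nondecreasing. By \eqref{Mk},
$(1+t-r_0)^\mu M_0'(t)$ is nondecreasing too. If $T_*\ge r_0+1$, it follows
that $M_0(t)\ge\ep\int f\,dx+2^{-\mu}\ep(t-r_0)\int g\,dx$ on
$[r_0,r_0+1]$. Hence
\begin{equation}\label{start}
Y(s)\ge c\,\ep^p,\qquad r_0+1\le s\le T_*.
\end{equation}

\begin{lemma}\label{lem:Lp}
For $r_0\le t\le T_*$ we have $\|u(t)\|_{L^p}^p\ge c\,t^\kappa\,Y(t)$.
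\end{lemma}

\begin{proof}
For $r_0\le s<t$, let $k=\lfloor\frac{t}{2s}\rfloor$. Then
$\frac{t}{2s}\le k+1\le\frac{2t}{s}$, and
\[
\Big(1-\frac st\Big)^{2k}\ge\frac14,\qquad
\Big(\frac{|x|}{t}\Big)^{2k}\le e^{-2k(t-|x|)/t}\le e^2e^{-(t-|x|)/s}
\quad(|x|\le t).
\]
The first bound is trivial for $k=0$, and for $k\ge1$ it follows from
$\frac st\le\frac1{2k}$. The second uses $2k\ge\frac ts-2$. So \eqref{ak}
and \eqref{moment} give
\[
c\Big(\frac ts\Big)^{\frac{N-1-\mu}{2}}M_0(s)\le t^{-2k}M_k(t)
\le e^2\int_{\R^N}|u(x,t)|\,e^{-(t-|x|)/s}\,dx.
\]
Divide by $s$, take the $p$-th power and integrate over $s\in(r_0,t)$. By
Lemma \ref{lem:hardy},
\[
t^{\frac{(N-1-\mu)p}{2}}\,Y(t)\le C\,t^{(N-1)(p-1)}\|u(t)\|_{L^p}^p ,
\]
which is the claim.
\end{proof}

Inserting this bound into the equation for $M_0$ closes the estimate.

\begin{lemma}\label{lem:growth}
There is $c_0>0$ such that, whenever $s\ge r_0$, $h>0$ and $se^h\le T_*$,
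\begin{equation}\label{growth}
Y(se^h)\ge Y(s)+c_0\,s^{\gamma/2}\,Y(s)^p\min\{h,h^{2p+1}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s<t\le T_*$. The interval $[\frac{s+t}{2},t]$ lies in $[\frac t2,t]$,
so on it \eqref{Mk} and Lemma \ref{lem:Lp} give
$M_0''+bM_0'\ge c\,t^\kappa Y(s)$. Lemma \ref{lem:ode} with $j=0$ on this
interval yields $M_0(t)\ge c\,t^\kappa(t-s)^2Y(s)$. Since
\[
p(\kappa+2)-\frac{(N+1-\mu)p}{2}
=\frac{(N+1+\mu)p-(N-1+\mu)p^2}{2}=\frac\gamma2-1,
\]
we obtain
\[
Y'(t)\ge c\,t^{\frac\gamma2-1}\Big(1-\frac st\Big)^{2p}Y(s)^p .
\]
Integrate over $[s,se^h]$ with $t=se^\sigma$, using
$t^{\gamma/2}\ge s^{\gamma/2}$:
\[
Y(se^h)-Y(s)\ge c\,s^{\gamma/2}Y(s)^p\int_0^h(1-e^{-\sigma})^{2p}\,d\sigma .
\]
Finally, $1-e^{-\sigma}\ge\frac14\min\{1,h\}$ for $\frac h2\le\sigma\le h$.
\end{proof}

\begin{proposition}\label{prop:bound}
For every $s\ge r_0+1$,
\begin{equation}\label{bound}
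T_*\le s\,\exp\Big[C\big(1+s^{-\gamma/2}\ep^{-p(p-1)}\big)\Big].
\end{equation}
\end{proposition}

\begin{proof}
We may assume $s<T_*$. For $j\ge0$ put
\[
\lambda_j=\frac{1}{c_0\,s^{\gamma/2}\,(2^jY(s))^{p-1}},\qquad
h_j=\max\big\{\lambda_j,\lambda_j^{1/(2p+1)}\big\},
\]
so that $\min\{h_j,h_j^{2p+1}\}=\lambda_j$. Let $s_0=s$ and
$s_{j+1}=s_je^{h_j}$. If $s_{j+1}\le T_*$ and $Y(s_j)\ge2^jY(s)$, then
\eqref{growth} gives
\[
Y(s_{j+1})\ge Y(s_j)\big(1+c_0\,s^{\gamma/2}(2^jY(s))^{p-1}\lambda_j\big)
=2Y(s_j).
\]
As $Y(s)>0$ and $Y$ is bounded on $[r_0,T_*]$, some $s_j$ must exceed
$T_*$. The $\lambda_j$ decrease geometrically, so
\[
\log\frac{T_*}{s}\le\sum_{j=0}^\infty h_j
\le C\big(\lambda_0+\lambda_0^{1/(2p+1)}\big)\le 2C(1+\lambda_0).
\]
By \eqref{start}, $\lambda_0\le Cs^{-\gamma/2}\ep^{-p(p-1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{main} in the subcritical case
$p<p_0(N+\mu)$}

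Here $\gamma>0$. Take $s=(r_0+1)\ep^{-2p(p-1)/\gamma}$ in \eqref{bound}.
Then $s^{-\gamma/2}\ep^{-p(p-1)}\le1$, and so
\[
T\le T_*\le C\ep^{-\frac{2p(p-1)}{\gamma}} .
\]
The constant does not depend on $T$, so the same bound holds for
$\lifespan(u_\ep)$. \qed

\subsection{Proof of Theorem \ref{main} in the critical case
$p=p_0(N+\mu)$}

Here $\gamma=0$. Take $s=r_0+1$ in \eqref{bound}. Since $\ep\le1$,
\[
T\le T_*\le(r_0+1)\exp\big[2C\ep^{-p(p-1)}\big]
\le\exp\big[C'\ep^{-p(p-1)}\big],
\]
and we again take the supremum over $T$. \qed

\end{document}
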